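# Sharp Gaussian fluctuations for the stochastic wave equation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integral over a ball $B_R$ of the solution of the nonlinear stochastic wave equation on $\mathbb R^d$. The dimension is arbitrary, and the spatial covariance is any nonnegative measure $\gamma$ satisfying Dalang's condition. We prove a quantitative central limit theorem in total variation whenever the spectral measure has no atom at the origin. The rate is $\sqrt{\gamma(B_R)/R^d}$ for every $\gamma$ if $d\le3$, and under a mild condition if $d\ge4$. We also prove matching lower bounds, an Edgeworth expansion in total variation, and a functional limit theorem.

## 1. Introduction and results

Let $d\ge1$ and consider
$$\partial_t^2u=\Delta u+\sigma(u)\dot W,\qquad u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0,$$
where $\sigma$ is Lipschitz and $\sigma(1)\ne0$. The Gaussian noise is white in time. Its spatial covariance is a nonzero, nonnegative, nonnegative definite tempered measure $\gamma=\int e^{ix\cdot\xi}\mu(d\xi)$ satisfying Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. Put
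$$F_R(t)=\int_{B_R}(u(t,x)-1)\,dx,\qquad \sigma_R^2(t)=\operatorname{Var}F_R(t),\qquad X_R(t)=\frac{F_R(t)}{\sigma_R(t)}.$$
Throughout, balls are open and $N$ is a standard normal variable.

### Previous results

Nualart and Zheng [NZ] proved $d_{TV}(X_R(t),N)\le CR^{-d/2}$ and a functional central limit theorem. They assume either $d=1$ and $\gamma\in L^1$, or $d=2$ and $\gamma\in L^1\cap L^p$ for some $p>1$. For Riesz kernels $|x|^{-\beta}$ and $d\le2$, the rate $R^{-\beta/2}$ is due to [DNZ, BNZ].

For $d\ge3$ the best results are Ebina's. They assume $\sigma\in C^1$ and give Wasserstein and functional convergence without a rate.

- For $d=3$, [E1] treats strictly positive integrable kernels and Riesz kernels. It predicts the rates $R^{-3/2}$ and $R^{-\beta/2}$ and leaves them as a problem.
- For $d\ge4$, [E2] treats Riesz kernels, and leaves open even convergence in total variation.

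Later work goes in other directions, which we do not pursue. It covers a drift term for $d\le2$ with the same kernels [BS], convergence of densities for $d=1$ [SH], and measurable observables for white noise and $d=1$ [LM]. I know of no earlier rate for $d\ge3$, and of no lower bound or exact asymptotics for the distance in any dimension.

### New results

Let $Q_i=i+[0,1)^d$ for $i\in\mathbb Z^d$, and define
$$\Gamma_R=\gamma(B_R),\qquad g(x)=\int\frac{e^{ix\cdot\xi}\mu(d\xi)}{1+|\xi|^2},\qquad \Gamma_R^*=\sum_{|i|\le4R}\sup_{Q_i}g .$$
We say that **(H)** holds if at least one of the following is true:

- (a) $d\le3$;
- (b) $\sigma$ is bounded or affine;
- (c) $\Gamma_R^*=O(\Gamma_R)$ as $R\to\infty$.

By Lemma 2.1, (c) holds under the following condition.

> **(R)** Outside some ball, $\gamma$ has a density at most $k(|x|)$, where $k$ is bounded and nonincreasing and $\int_{B_R}k(|x|)dx=O(\Gamma_R)$.

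This covers all compactly supported $\gamma$ and all radially nonincreasing kernels. Set
$$\Lambda_R=\begin{cases}\Gamma_R&\text{if (H) holds},\\ \Gamma_R^*&\text{otherwise},\end{cases}\qquad\qquad \varepsilon_R=\sqrt{\Lambda_R/R^d}.$$

**Theorem 1 (upper bound).** For every $d\ge1$ and $t>0$, and all large $R$,
$$\sigma_R^2(t)\asymp R^d\Gamma_R,\qquad d_{TV}(X_R(t),N)\le C_t\,\varepsilon_R .$$
Moreover, $\varepsilon_R\to0$ if and only if $\mu(\{0\})=0$.

Thus the rate is $R^{-d/2}$ for every finite $\gamma$ when $d\le3$, and $R^{-\beta/2}$ for Riesz kernels in every dimension. This removes the $L^p$ hypothesis of [NZ] and settles the questions of [E1, E2] above. Borderline kernels are also covered: $(1+|x|^2)^{-d/2}$ gives $R^{-d/2}\sqrt{\log R}$.

**Theorem 2 (sharpness).** Assume (H) and one of the following:

1. $\sigma$ is $C^2$ near $1$, $\sigma'(1)\ne0$, and $0<t\le t_0$, for a suitable $t_0=t_0(d,\gamma,\sigma)>0$;
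2. $d\le3$, $\sigma$ is affine and nonconstant, and $t>0$ is arbitrary.

Then the Kolmogorov and total variation distances satisfy, as $R\to\infty$,
$$d_{Kol}(X_R(t),N)\asymp d_{TV}(X_R(t),N)\asymp\sqrt{\gamma(B_R)/R^d}.$$

If $\mu(\{0\})>0$, then (c) holds automatically and $\gamma(B_R)\asymp R^d$. So for such $\sigma$ and $t$, the condition $\mu(\{0\})=0$ is necessary and sufficient for the central limit theorem.

**Theorem 3 (exact asymptotics).** Assume (H) and $\gamma(\mathbb R^d)<\infty$, and let $t>0$. The limits $\kappa_j=\lim_R E[F_R(t)^j]/|B_R|$ exist for $j=2,3$, and $\kappa_2>0$. Uniformly over Borel sets $A\subset\mathbb R$,
$$P(X_R(t)\in A)=\int_A\Big(1+\frac{\kappa_3\,(x^3-3x)}{6\kappa_2^{3/2}|B_R|^{1/2}}\Big)\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx+o(R^{-d/2}).$$
Consequently
$$\lim_{R\to\infty}|B_R|^{1/2}\,d_{TV}(X_R(t),N)=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,\frac{|\kappa_3|}{\kappa_2^{3/2}}.$$

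Theorem 3 needs only Lipschitz $\sigma$, so it covers the whole setting of [NZ]. In the cases of Theorem 2, $\kappa_3\neq0$.

For the last result, put
$$\mathcal C_s(z)=E\int_{Q_0}\sigma(u(s,x))\sigma(u(s,x+z))\,dx,\qquad c_R(s)=\int|B_R\cap(B_R+z)|\,\mathcal C_s(z)\,\gamma(dz).$$

**Theorem 4 (functional version).** For every $d\ge1$ and $T>0$, and all large $R$, there is a Brownian motion $\mathsf B=\mathsf B^R$ such that
$$\frac1{R^d\Gamma_R}\,E\sup_{t\le T}\Big|F_R(t)-\int_0^t(t-s)\sqrt{c_R(s)}\,d\mathsf B_s\Big|^2\le C(R^{-1}+\varepsilon_R).$$
If $\gamma$ is finite, then $|B_R|^{-1/2}F_R$ converges in law in $C[0,T]$ to $\int_0^t(t-s)\sqrt{c(s)}\,d\mathsf B_s$, where $c(s)=\int\mathcal C_s\,d\gamma$.

I do not know whether $\Gamma_R^*$ can be replaced by $\Gamma_R$ when (H) fails. Some nondegeneracy is needed in Theorem 2, since $F_R(t)$ is Gaussian when $\sigma$ is constant.

### Method

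We use the Malliavin–Stein method [NP1] in the form introduced in [HNV]. Earlier total variation bounds rest on $\|D_{s,y}u(t,x)\|_p\le CG_{t-s}(x-y)$. This has no meaning for $d\ge3$, where the wave kernel $G$ is not a function.

We instead differentiate only in adapted directions, an idea going back to Bismut. The derivative then solves a forced wave equation, which we estimate in $L^2$ on light cones, in the function-valued framework of [P, DM]. The main new step is a Bessel-type inequality with random weights (Lemma 3.2), which lets us sum over the cones without loss. Theorems 2 and 3 are inspired by the exact Berry–Esseen asymptotics of [NP2].

## 2. Preliminaries

Fix $T$, put $\ell=T+\sqrt d$, and let $R\ge5\ell$. All times lie in $[0,T]$. We often drop the index $R$ from $\Gamma,\Gamma^*,\Lambda,\varepsilon$. Constants never depend on $R$. In Sections 2 and 3 they are also uniform in time and spatial location.

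We write $\|f\|_A=\|f\|_{L^2(A)}$, use $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and set
$$[f]_p=\sup_x\big\|\,\|f\|_{B(x,1)}\big\|_p,\qquad 2\le p<\infty .$$

### The covariance

Let $\mathcal H$ be the Hilbert space obtained from $C_c^\infty$ with the inner product
$$\langle f,h\rangle_{\mathcal H}=\int f\,(\gamma*h)\,dx=\int\hat f\,\overline{\hat h}\,d\mu .$$
For every ball $B$, Young's inequality shows that $L^2(B)$ maps continuously into $\mathcal H$. Hence each $h\in\mathcal H$ defines $Jh\in L^2_{loc}$ by $\langle f,h\rangle_{\mathcal H}=\int f\,Jh$. For compactly supported $h\in L^2$ we have $Jh=\gamma*h$.

Let $p_a$ be the kernel of $e^{a\Delta}$, and let $b=\int_0^\infty e^{-a}p_a\,da$ be the kernel of $(1-\Delta)^{-1}$. Then $g=b*\gamma$ is nonnegative, bounded and uniformly continuous. Recall that $\int b=1$, that $b\in L^{2d/(2d-1)}$, and that $b(x)\le Ce^{-|x|/2}$ for $|x|\ge1$.

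**Lemma 2.1.**

(i) For each $a>0$, $\sup_x\gamma(B(x,aR))\le C_a\Gamma$. In particular $\Gamma>0$. Also $\|1_{B_R}\|_{\mathcal H}^2\ge cR^d\Gamma$.

(ii) If $f$, possibly random, vanishes outside $B_{2R}$, then
$$\|Jf\|_{B_{2R}}\le C\Gamma\|f\|_{L^2},\qquad \|f\|_{\mathcal H}^2\le C\Gamma\|f\|_{L^2}^2,\qquad [Jf]_p\le C\Gamma[f]_p. \tag{2.1}$$

(iii) We have $c\Gamma\le\Gamma^*\le CR^d$. If $\mu(\{0\})=0$, then $\Gamma^*=o(R^d)$. Otherwise $\Gamma\ge cR^d$.

(iv) Condition (R) implies (c).

*Proof.* (i) By Cauchy–Schwarz and translation invariance,
$$|B_{R/4}|\,\gamma(B(x,R/2))\le\langle1_{B(x,R/2)},1_{B_{R/2}}\rangle_{\mathcal H}\le\|1_{B_{R/2}}\|_{\mathcal H}^2\le|B_{R/2}|\,\Gamma .$$
A covering argument gives the first claim; compare [CKNP]. The last claim holds because $|B_R\cap(B_R+z)|\ge|B_{R/2}|$ for $|z|<R$.

(ii) This follows from (i) and the inequalities of Young and Minkowski.

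(iii) We have $CR^d\ge\Gamma^*\ge\int_{B_{2R}}b*\gamma\ge\Gamma\int_{B_1}b$. By uniform continuity and nonnegativity of $g$, for each $\epsilon>0$,
$$\Gamma^*\le\epsilon R^d+C_\epsilon\int_{B_{5R}}g.$$
By dominated convergence, $|B_R|^{-1}\int_{B_R}g\to\mu(\{0\})$. This gives the second claim. The third follows from $\mu(\{0\})|B_R|^2\le\|1_{B_R}\|_{\mathcal H}^2\le C\Gamma R^d$.

(iv) The compactly supported part of $\gamma$ contributes at most $Ce^{-|x|/2}$ to $g$, since $g$ is bounded. So $g\le Ce^{-|x|/2}+b*k(|\cdot|)$. Let $\tilde k(x)=k((|x|-\sqrt d)_+)$, which is radially nonincreasing. For every $z$,
$$\sum_{|i|\le4R}\sup_{Q_i-z}k(|\cdot|)\le\int_{B_{5R}-z}\tilde k\le\int_{B_{5R}}\tilde k\le C+C\int_{B_R}k(|x|)\,dx .$$
Integrate against $b(z)dz$. ∎

### The wave propagator

Choose an orthonormal basis $(\chi_k)\subset C_c^\infty$ of $\mathcal H$. The functions $e_k=J\chi_k$ are bounded, and $\beta_k(t)=W(1_{[0,t]}\chi_k)$ are independent Brownian motions.

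Let $G_\tau$ be the Fourier multiplier $\sin(\tau|\xi|)/|\xi|$. Its kernel is supported in $\overline{B_\tau}$. Therefore, for any ball $U\supset B(x,r+\tau)$,
$$\|G_\tau f\|_{B(x,r)}\le C\|1_Uf\|_{H^{-1}},\qquad \|G_\tau f\|_{B(x,r)}\le\tau\|f\|_U. \tag{2.2}$$

Put $\theta(\tau)=2\int(\tau^{-2}+|\xi|^2)^{-1}\mu(d\xi)$. This function is nondecreasing and $\theta(0+)=0$. As in [P, DM],
$$\sum_k\|G_\tau(e_kf)\|_{B(x,r)}^2\le\theta(\tau)\,\|f\|_{B(x,r+\tau)}^2. \tag{2.3}$$
To see this, it suffices by finite propagation and density to prove the bound on $\mathbb R^d$ for $f\in C_c^\infty$. Parseval's identity in $\mathcal H$ gives $\sum_k|\widehat{e_kf}(\eta)|^2=\int|\hat f(\eta+\xi)|^2\mu(d\xi)$. The squared multiplier is at most $2/(\tau^{-2}+|\eta|^2)$. So it remains to check that
$$\sup_\zeta\int\frac{2\,\mu(d\xi)}{\tau^{-2}+|\zeta-\xi|^2}\le\theta(\tau).$$
This follows by integrating $\int e^{-a|\xi-\zeta|^2}d\mu=\int e^{i\zeta\cdot x}p_a\,d\gamma\le\int e^{-a|\xi|^2}d\mu$ against $2e^{-a/\tau^2}da$.

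**Lemma 2.2.** The function $\varphi_\tau=G_\tau1_{B_R}$ equals $\tau1_{B_R}$ outside the shell $\{||x|-R|\le\tau\}$. Moreover
$$|\varphi_\tau|\le2^{d/2}\tau,\qquad \|\varphi_\tau-\tau1_{B_R}\|_{L^2}^2+\|\partial_\tau\varphi_\tau-1_{B_R}\|_{L^2}^2\le CR^{d-1}.$$

*Proof.* The first claim is finite propagation. The energy $\|\partial_\tau\varphi_\tau\|_{L^2}^2+\|\nabla\varphi_\tau\|_{L^2}^2$ equals $|B_R|$. So the energy in the shell is $|B_R|-|B_{R-\tau}|\le d|B_1|R^{d-1}\tau$. The radial profile $\phi$ of $\varphi_\tau\in H^1$ therefore satisfies $\int_{R-\tau}^{R+\tau}|\phi'|^2\le2^{d-1}\tau$ and $\phi(R+\tau)=0$. Cauchy–Schwarz gives the uniform bound. The $L^2$ bounds follow because the shell has volume and energy $O(R^{d-1})$. ∎

### The solution

For a predictable $L^2_{loc}$-valued process $f$, let
$$\mathcal I(f)_t=\sum_k\int_0^tG_{t-s}(e_kf_s)\,d\beta_k(s).$$
The Burkholder–Davis–Gundy inequality in Hilbert space and (2.3) give
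$$[\mathcal I(f)_t]_p^2\le C_p\,\theta(t)\int_0^t[f_s]_p^2\,ds. \tag{2.4}$$
The same bound holds when $f_s(x)$ takes values in a Hilbert space. By Picard iteration, $u=1+\mathcal I(\sigma(u))$ has a unique predictable solution with $\sup_t[u_t]_2<\infty$, and for every $p$,
$$[u_t-1]_p\le C_p\sqrt{t\,\theta(t)}. \tag{2.5}$$

The random-field solutions of [D, CD] satisfy this equation, as one sees by mollifying $G$ and applying the stochastic Fubini theorem. They therefore agree with $u$ almost everywhere and define the same $F_R(t)$.

The Picard iterates $u^n$, and hence $u$, are *stationary*: shifting the noise in space shifts the field. In particular, their pointwise moments are a.e. constant in $x$. Write $Z_s=\sigma(u_s)$. In cases (a) and (b) of (H),
$$\sup_s\operatorname*{ess\,sup}_x\|Z_s(x)\|_p<\infty\quad\text{for all }p<\infty. \tag{2.6}$$
For $d\le3$ this is part of Dalang's existence theorem [D]; see also [DQ, Theorem 4.3]. For bounded $\sigma$ it is trivial. For affine $\sigma$, the variable $u^n_t(x)-u_t^{n-1}(x)$ lies in the $n$th Wiener chaos. Its second moment is at most $C^n/n!$ by (2.4) and stationarity, so hypercontractivity gives (2.6).

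### Derivatives in adapted directions

Let $\mathfrak H=L^2([0,T];\mathcal H)$. Let $D$ be the Malliavin derivative, $\delta$ its adjoint, and $D_hF=\langle DF,h\rangle_{\mathfrak H}$. Write $\mathbb D=\bigcap_{p<\infty}\mathbb D^{1,p}$, and let $\mathcal A$ be the set of predictable $h\in L^4(\Omega;\mathfrak H)$. We use three standard facts [Nu, Chapter 1].

**(M1)** On square-integrable predictable processes, $\delta$ is the Itô integral and $E[F\delta(h)]=E[D_hF]$. Every centered square-integrable functional of the noise is such an integral.

**(M2)** If $f$ is Lipschitz and $F\in\mathbb D^{1,2}$, then $Df(F)=f'(F)DF$. Any bounded Borel version of $f'$ may be used, because $DF=0$ a.s. on $\{F\in A\}$ when $A$ is Lebesgue-null [BH, §I.7].

**(M3)** If $\Phi\in\mathbb D$ is a predictable integrand, possibly Hilbert-space valued, and $h\in\mathcal A$, then
$$D_h\delta(\Phi)=\langle\Phi,h\rangle_{\mathfrak H}+\delta(D_h\Phi).$$

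Fact (M3) is usually stated for deterministic $h$. For $h=1_{(a,a']}\chi_k$, the process $D_h\Phi$ vanishes before time $a$. So the identity may be multiplied by any bounded $\mathcal F_a$-measurable variable. This proves it for simple predictable $h$, and these are dense in $\mathcal A$.

By (2.3) and (2.4), the Picard iterates satisfy $[Du_t^{n+1}]_p^2\le C+C\int_0^t[Du_s^n]_p^2ds$. Hence $u_t\in\mathbb D$ as an $L^2(B)$-valued variable for each ball $B$, and $\sup_t[Du_t]_p<\infty$.

Put $\Sigma_s=\sigma'(u_s)$, which is bounded. For $h\in\mathcal A$, the process $w^h=D_hu$ satisfies $\sup_t[w^h_t]_2<\infty$. By (M2) and (M3),
$$w_t^h=\int_0^tG_{t-s}(Z_s\,Jh_s)\,ds+\mathcal I(\Sigma w^h)_t. \tag{2.7}$$

## 3. The main estimates

Let $U_i=B(i,\ell)$ and $I=\{i\in\mathbb Z^d:Q_i\cap B_{R+T}\ne\emptyset\}$. Then $\#I\le CR^d$. The balls $U_i$ have bounded overlap, and lie in $B_{2R}$ for $i\in I$. Also $Q_i\subset B(i,\ell-t)$ for $t\le T$. Define
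$$V_s=\gamma*(1_{B_{2R}}Z_s^2),\qquad Y_i(s)=\Lambda+\sup_{U_i}\,b*V_s=\Lambda+\sup_{U_i}\,g*(1_{B_{2R}}Z_s^2).$$

**Lemma 3.1.** For $i\in I$ and $p<\infty$ we have $\|Y_i(s)\|_p\le C_p\Lambda$. For $\psi\in C_c^\infty$,
$$\int_{U_i}\psi^2V_s\le Y_i(s)\|\psi\|_{H^1}^2. \tag{3.1}$$
Consequently, if a function $m$ satisfies $m^2\le aV_s$ on $U_i$, then
$$\|1_{U_i}fm\|_{H^{-1}}\le\sqrt{aY_i(s)}\,\|f\|_{U_i}. \tag{3.2}$$

*Proof.* We always have
$$Y_i(s)-\Lambda\le\sum_{j:\,Q_j\cap B_{2R}\ne\emptyset}\Big(\sup_{U_i-Q_j}g\Big)\|Z_s\|_{Q_j}^2.$$
Every cube $Q_k$ meeting $U_i-Q_j$ has $|k|\le3R+5\ell\le4R$, and each $k$ arises from boundedly many $j$. By (2.5), the sum has $L^p$ norm at most $C\Gamma^*$. This proves the moment bound in case (c), and when (H) fails.

In cases (a) and (b), (2.6) and Lemma 2.1(i) give $\|V_s(x)\|_p\le C\Gamma$ for a.e. $x$. Hölder's inequality gives
$$\sup_{U_i}b*V_s\le C\sum_je^{-|i-j|/2}\|V_s\|_{L^{2d}(Q_j)}.$$
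For $p\ge2d$, the right side has $L^p$ norm at most $C\Gamma$ by Minkowski's inequality.

Inequality (3.1) is the classical Schur test. Put $f_0=1_{U_i}\psi V_s$. Since $2|\psi(x)\psi(y)|\le\psi(x)^2+\psi(y)^2$,
$$\|f_0\|_{H^{-1}}^2=\iint f_0(x)b(x-y)f_0(y)\,dx\,dy\le Y_i(s)\int_{U_i}\psi^2V_s .$$
Combine this with $\int_{U_i}\psi^2V_s=\int f_0\psi\le\|f_0\|_{H^{-1}}\|\psi\|_{H^1}$. Finally, (3.2) follows from (3.1) by testing against $\psi$ and using Cauchy–Schwarz. ∎

**Lemma 3.2 (weighted Bessel inequality).** Almost surely, for all $h\in\mathcal H$,
$$\sum_{i\in I}\frac{\|1_{U_i}Z_s\,Jh\|_{H^{-1}}^2}{Y_i(s)}\le C\|h\|_{\mathcal H}^2 .$$

*Proof.* Take $\psi_i\in C_c^\infty$ and put $\Psi=\sum_{i\in I}1_{U_i}\psi_i$, which vanishes outside $B_{2R}$. We have
$$2|(Z_s\Psi)(x)(Z_s\Psi)(y)|\le\Psi(x)^2(1_{B_{2R}}Z_s^2)(y)+\Psi(y)^2(1_{B_{2R}}Z_s^2)(x).$$
The measure $\gamma$ is nonnegative and symmetric. So bounded overlap and (3.1) give
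$$\|Z_s\Psi\|_{\mathcal H}^2\le\int\Psi^2V_s\le C\sum_iY_i(s)\|\psi_i\|_{H^1}^2 .$$
Therefore
$$\Big|\sum_i\int_{U_i}\psi_iZ_s\,Jh\Big|^2=\langle Z_s\Psi,h\rangle_{\mathcal H}^2\le C\|h\|_{\mathcal H}^2\sum_iY_i(s)\|\psi_i\|_{H^1}^2.$$
The lemma follows by duality. ∎

**Lemma 3.3 (cone estimate).** Suppose that $w_t=\int_0^tG_{t-s}f_s\,ds+\mathcal I(\Sigma w)_t$ and $\sup_t[w_t]_2<\infty$. Let $Y>0$ be predictable and a.s. integrable in time. Let $a>0$ and $\rho(t)=(a+\int_0^tY)^{-1}$. Then
$$E\big[\rho(t)\|w_t\|_{B(i,\ell-t)}^2\big]\le C\,E\int_0^t\frac{\|1_{U_i}f_s\|_{H^{-1}}^2}{Y(s)}\,ds, \tag{3.3}$$
with $C$ independent of $a$ and $Y$. In particular,
$$E\|w_t\|_{B(i,\ell-t)}^2\le Ct\,E\int_0^t\|1_{U_i}f_s\|_{H^{-1}}^2ds. \tag{3.4}$$

*Proof.* By (2.2) and Cauchy–Schwarz,
$$\rho(t)\Big\|\int_0^tG_{t-s}f_s\,ds\Big\|_{B(i,\ell-t)}^2\le C\int_0^t\frac{\|1_{U_i}f_s\|_{H^{-1}}^2}{Y(s)}\,ds.$$
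For fixed $t$, the process $M_r=\sum_k\int_0^rG_{t-s}(e_k\Sigma_sw_s)d\beta_k(s)$, $r\le t$, is a martingale in $L^2(B(i,\ell-t))$. The weight $\rho$ is adapted, bounded and decreasing. Itô's formula for $\rho(r)\|M_r\|^2$ and (2.3) thus give
$$E\big[\rho(t)\|M_t\|^2\big]\le C\int_0^tE\big[\rho(s)\|w_s\|_{B(i,\ell-s)}^2\big]ds .$$
Gronwall's lemma proves (3.3). For (3.4), take $Y=1$ and let $a\downarrow0$. ∎

**Proposition 3.4.** If $\phi$ is deterministic, $|\phi|\le1$, and $\phi=0$ outside $B_{R+T}$, then
$$\operatorname{Var}\|\phi Z_t\|_{\mathcal H}^2\le CR^d\Gamma^2\Lambda .$$

*Proof.* Let $q=\|\phi Z_t\|_{\mathcal H}^2\in\mathbb D$. By (M1) and density, $\sqrt{\operatorname{Var}q}$ is the supremum of $E[D_hq]$ over $h\in\mathcal A$ with $E\|h\|_{\mathfrak H}^2\le1$. For such $h$,
$$D_hq=2\int\phi\,\Sigma_t\,w_t^h\,J(\phi Z_t)\,dx. \tag{3.5}$$
Put $\rho_i=(\Lambda+\int_0^tY_i)^{-1}$. Apply (3.3) to (2.7), sum over $i$, and use Lemma 3.2. This gives
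$$\sum_{i\in I}E\big[\rho_i\|w_t^h\|_{Q_i}^2\big]\le C.$$
By Cauchy–Schwarz, Lemma 3.1 and (2.1),
$$|E D_hq|^2\le C\sum_{i\in I}E\big[\rho_i^{-1}\|J(\phi Z_t)\|_{Q_i}^2\big]\le C\sum_{i\in I}\|\rho_i^{-1}\|_2\,[J(\phi Z_t)]_4^2\le CR^d\Lambda\Gamma^2.\qquad∎$$

## 4. Proofs of Theorems 1 and 4

Fix $t>0$, and write $F=F_R(t)$, $X=X_R(t)$ and $\sigma_R=\sigma_R(t)$. Testing the equation against $1_{B_R}$ gives
$$F=\delta(v),\qquad v_s=1_{\{s\le t\}}\varphi_{t-s}Z_s,\qquad v\in\mathcal A.$$
From now on $w=w^v$.

**Proof of Theorem 1.** By (2.1) and Lemma 2.2, $\sigma_R^2=E\|v\|_{\mathfrak H}^2\le CR^d\Gamma$.

For the lower bound, $m(s)=EZ_s(x)$ does not depend on $x$, and it tends to $\sigma(1)\ne0$ as $s\to0$. By Jensen's inequality,
$$\sigma_R^2\ge\int_0^tm(s)^2\|\varphi_{t-s}\|_{\mathcal H}^2\,ds.$$
Lemmas 2.1 and 2.2 give $\|\varphi_\tau\|_{\mathcal H}\ge(c\tau-CR^{-1/2})\sqrt{R^d\Gamma}$. Restricting the integral to small $s$ yields $\sigma_R^2\ge c_tR^d\Gamma$ for large $R$.

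By (M3), $D_vF=A_1+A_2$, where
$$A_1=\int_0^t\|\varphi_{t-s}Z_s\|_{\mathcal H}^2\,ds,\qquad A_2=\delta\big(1_{[0,t]}\,\varphi_{t-\cdot}\,\Sigma w\big).$$
Proposition 3.4 and Minkowski's inequality give $\operatorname{Var}A_1\le CR^d\Gamma^2\Lambda$.

Next, Cauchy–Schwarz and Lemmas 2.1(i) and 2.2 give
$$|Jv_s|^2\le Ct^2\,\Gamma\,V_s. \tag{4.1}$$
So (3.2) yields $E\|1_{U_i}Z_sJv_s\|_{H^{-1}}^2\le Ct^2\Gamma\Lambda$. By (3.4),
$$E\|w_s\|_{B(i,\ell-s)}^2\le Ct^4\,\Gamma\Lambda\qquad(s\le t,\ i\in I). \tag{4.2}$$
The constants in (4.1) and (4.2) are uniform in $t\le T$. The Itô isometry and (2.1) now give $EA_2^2\le CR^d\Gamma^2\Lambda$.

Set $S=\sigma_R^{-2}D_vF-1$. Since $EA_1=\sigma_R^2$, we have proved
$$\|S\|_2\le C_t\,\varepsilon. \tag{4.3}$$
By (M1) and (M2), for Lipschitz $f$,
$$E[Xf(X)-f'(X)]=E[f'(X)S]. \tag{4.4}$$
For Borel $k$ with $|k|\le1$, Stein's equation $f'(x)-xf(x)=k(x)-Ek(N)$ has a solution $f_k$ with $|f_k|,|f_k'|\le4$ [NP1, Chapter 3]. Hence $d_{TV}(X,N)\le4\|S\|_2\le C_t\varepsilon$. The last assertion of the theorem is Lemma 2.1(iii). ∎

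**Proof of Theorem 4.** Let $q_s=\|1_{B_R}Z_s\|_{\mathcal H}^2$, so that $Eq_s=c_R(s)$. Let $\nu_s=1_{B_R}Z_s/\sqrt{q_s}$, with $\nu_s=\chi_1$ when $q_s=0$. By Lévy's theorem, $\mathsf B_t=\delta(1_{[0,t]}\nu)$ is a Brownian motion. The stochastic Fubini theorem gives
$$F_R(t)-\int_0^t(t-s)\sqrt{c_R(s)}\,d\mathsf B_s=\int_0^t(L_r+L_r')\,dr,$$
where
$$L_r=\int_0^r\big(\sqrt{q_s}-\sqrt{Eq_s}\big)d\mathsf B_s,\qquad L_r'=\delta\big(1_{[0,r]}\,(\partial_\tau\varphi_{r-\cdot}-1_{B_R})Z\big).$$
This identity also provides a continuous version of $F_R$.

By Proposition 3.4, $EL_r^2\le\int_0^rE|q_s-Eq_s|\,ds\le CR^d\Gamma\varepsilon$. By (2.1), stationarity and Lemma 2.2, $E(L_r')^2\le C\Gamma R^{d-1}$. These two bounds prove the inequality.

If $\gamma$ is finite, then $\mu$ has a density, so $\varepsilon\to0$. Also $c_R(s)/|B_R|\to c(s)$ boundedly. The convergence in law follows. ∎

## 5. Proof of Theorem 2

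Here $\Lambda=\Gamma$.

**Step 1: reduction to the third moment.** We claim that it suffices to prove, for large $R$,
$$|EF^3|\ge c_tR^d\Gamma^2. \tag{5.1}$$
By Theorem 1, (5.1) means $|EX^3|\ge c\varepsilon$. By (M1), $EX^3=2E[XS]$. By the Burkholder–Davis–Gundy inequality and (2.1), $EX^4\le C$.

Given $a\ge1$, choose $f\in C_c^\infty$ with $f(x)=x^2$ on $[-a,a]$ and $|f'(x)|\le C|x|$, where $C$ does not depend on $a$. Put $k(x)=xf(x)-f'(x)$, so that $Ek(N)=0$. By (4.3) and (4.4),
$$|Ek(X)-EX^3|=|E[(f'(X)-2X)S]|\le C\|X1_{\{|X|>a\}}\|_2\,\varepsilon\le C\varepsilon/a .$$
For a fixed large $a$ we obtain $c\varepsilon/2\le|Ek(X)|\le\|k'\|_{L^1}\,d_{Kol}(X,N)$. Since $d_{Kol}\le d_{TV}\le C\varepsilon$, the claim follows.

**Step 2: the main term.** Itô's formula, (M1) and (3.5) give
$$EF^3=3E[FA_1]=3E[D_vA_1]=6E\int_0^t\!\!\int P_sw_s\,dx\,ds,\qquad P_s=\varphi_{t-s}\Sigma_sJv_s. \tag{5.2}$$
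Put $\alpha=\sigma(1)$ and $\lambda=\sigma'(1)$. Define the deterministic quantities
$$\bar v_s=\alpha\varphi_{t-s},\quad \bar P_s=\lambda\varphi_{t-s}J\bar v_s,\quad \bar w_s=\alpha\int_0^sG_{s-r}J\bar v_r\,dr,\quad M=\int_0^t\!\!\int\bar P_s\bar w_s\,dx\,ds.$$
By Lemma 2.2, up to $L^2$ errors of order $R^{(d-1)/2}$ supported in $B_{2R}$, we may replace $\varphi_{t-s}$ by $(t-s)1_{B_R}$ and $G_{s-r}\varphi_{t-r}$ by $(s-r)(t-r)1_{B_R}$. The operators $G$ and $J$ commute, $|J1_{B_R}|\le C\Gamma$, and
$$\int_0^t(t-s)^2\int_0^s(s-r)(t-r)\,dr\,ds=\frac{t^6}{72}.$$
So (2.1) gives
$$M=\frac{\alpha^3\lambda t^6}{72}\|J1_{B_R}\|_{B_R}^2+O(R^{d-1/2}\Gamma^2),\qquad \|J1_{B_R}\|_{B_R}^2\ge\frac{\|1_{B_R}\|_{\mathcal H}^4}{|B_R|}\ge cR^d\Gamma^2. \tag{5.3}$$

**Step 3: case 1.** Take $T=1$. In this step the constants do not depend on $t\le1$. Put $\eta=\sqrt{t\theta(t)}$.

Choose the version of $\sigma'$ so that $|\sigma'(y)-\lambda|\le C|y-1|$ for all $y$. By (2.5) and Lemma 2.1, for $s\le t$,
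$$[Z_s-\alpha]_4+[\Sigma_s-\lambda]_4\le C\eta,\qquad |J\bar v_s|\le Ct\Gamma,\qquad [Jv_s-J\bar v_s]_2\le Ct\Gamma\eta .$$
Hence
$$|\bar P_s|\le Ct^2\Gamma,\qquad [P_s-\bar P_s]_2\le Ct^2\Gamma\eta. \tag{5.4}$$

Next,
$$w_s-\bar w_s=\int_0^sG_{s-r}f_r\,dr+\mathcal I(\Sigma w)_s,\qquad f_r=(Z_r-\alpha)Jv_r+\alpha(Jv_r-J\bar v_r).$$
For $i\in I$, (3.2) and (4.1) give $\big\|\,\|1_{U_i}f_r\|_{H^{-1}}\big\|_2\le Ct\Gamma\eta$. By stationarity, for a.e. $x$,
$$\|Z_r(x)-\alpha\|_2\le C\eta,\qquad \|Jv_r(x)\|_2\le Ct\Gamma,\qquad \|(Jv_r-J\bar v_r)(x)\|_2\le Ct\Gamma\eta.$$
Thus $|Ef_r|\le Ct\Gamma\eta$ almost everywhere.

Now use (2.2) for the time integrals, and (2.3) with (4.2) for the stochastic integral, which has mean zero. We get
$$\big\|\,\|w_s\|_{Q_i}\big\|_2\le C\Gamma(t^3+t^2\eta+t^{5/2})\le C\Gamma t^{5/2},\qquad \|Ew_s-\bar w_s\|_{Q_i}\le C\Gamma t^3\eta .$$
Write $E[Pw]-\bar P\bar w=E[(P-\bar P)w]+\bar P(Ew-\bar w)$. Summing over $i\in I$ and using (5.2) and (5.4), we obtain
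$$|EF^3-6M|\le CR^d\Gamma^2t^{11/2}\eta=CR^d\Gamma^2\,t^6\sqrt{\theta(t)} .$$
Since $\theta(0+)=0$, comparison with (5.3) proves (5.1) for all sufficiently small $t$.

**Step 4: case 2.** Now $\sigma(y)=\alpha+\lambda(y-1)$, so
$$F=\sum_{n\ge1}\alpha\lambda^{n-1}\Phi_n,\qquad \Phi_n=\int_{B_R}\mathcal I^n(1)_t\,dx.$$
The series converges in $L^3$ by (2.4).

For $d\le3$ the kernel of $G$ is a nonnegative measure. Mollifying it exhibits $\Phi_n$ as an $L^2$ limit of $n$-fold Wiener integrals with nonnegative, bounded, compactly supported kernels. By hypercontractivity this is also an $L^3$ limit.

Since $\gamma\ge0$, the product formula shows that $E[\Phi_j\Phi_m\Phi_n]\ge0$. This expectation vanishes when $j+m+n$ is odd. Therefore
$$\frac{EF^3}{\alpha^3\lambda}=\sum_{j+m+n\text{ even}}\lambda^{j+m+n-4}E[\Phi_j\Phi_m\Phi_n]\ge3E[\Phi_1^2\Phi_2]=\frac{6M}{\alpha^3\lambda}.$$
Now (5.3) gives (5.1) for every $t>0$. ∎

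## 6. Proof of Theorem 3

Here $\Lambda=\Gamma\asymp1$, and all time integrals run over $[0,t]$. By Theorems 4 and 1,
$$\sigma_R^2/|B_R|\to\kappa_2=\int_0^t(t-s)^2c(s)\,ds>0.$$
Since $\mu$ has no atoms, the spatial shifts $\tau_x$ of the Gaussian noise are ergodic.

**Step 1: stationary approximation.** Define $V^\infty$ and $Y_i^\infty$ like $V$ and $Y_i$, with $B_{2R}$ replaced by $\mathbb R^d$ and $\Lambda$ by $\gamma(\mathbb R^d)$. By monotone convergence, Lemma 3.1 holds for these quantities and all $i\in\mathbb Z^d$.

Let $K_s=(t-s)\,\gamma*Z_s$, so that $K_s^2\le CV_s^\infty$. By (3.2), (2.2) and Picard iteration, the equation
$$w_s^\infty=\int_0^sG_{s-r}(Z_rK_r)\,dr+\mathcal I(\Sigma w^\infty)_s$$
has a stationary predictable solution with $\sup_s[w_s^\infty]_2<\infty$. Put $\zeta_s=(t-s)\Sigma_sw_s^\infty$.

Let $\pi_R=\gamma(\{|z|\ge\sqrt R-2\ell\})$, which tends to $0$. If $|i|\le R-\sqrt R$, then Lemma 2.2 and Cauchy–Schwarz give $|Jv_s-K_s|^2\le C\pi_RV_s^\infty$ on $U_i$. For these $i$, (3.2) and (3.4) yield
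$$E\|Jv_s-K_s\|_{Q_i}^2+E\|w_s-w_s^\infty\|_{Q_i}^2\le C\pi_R .$$
For the remaining $o(R^d)$ indices in $I$, the left side is bounded. Therefore, uniformly in $s\le t$,
$$E\|\varphi_{t-s}\Sigma_sw_s-1_{B_R}\zeta_s\|_{L^2}^2+E\|Jv_s-K_s\|_{B_{R+T}}^2=o(R^d). \tag{6.1}$$

Let $\zeta'$ be any stationary field with $\int_0^t[\zeta'_s]_2^2ds<\infty$. By (6.1) and the mean ergodic theorem,
$$\frac1{|B_R|}\int_0^t\!\!\int_{B_R}\zeta_s'\,Jv_s\,dx\,ds\ \longrightarrow\ \mathsf m(\zeta'):=E\int_0^t\!\!\int_{Q_0}\zeta_s'K_s\,dx\,ds\quad\text{in }L^1(\Omega). \tag{6.2}$$
By (3.5), (6.1) and (6.2), $D_vA_1/|B_R|\to2\mathsf m(\zeta)$ in $L^1$. By (5.2), $\kappa_3$ exists and equals $6\mathsf m(\zeta)$.

**Step 2: smoothing.** Let $\Theta=\sigma_RS=\sigma_R^{-1}(A_1-EA_1+A_2)$. It is bounded in $L^2$ by (4.3). Since $\sigma$ is only Lipschitz, $A_2$ need not be differentiable, so we approximate it.

Fix $\epsilon>0$. There is a field
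$$\zeta_s'(x)=\sum_{j=1}^n1_{(t_j,t_{j+1}]}(s)\,\xi_j\circ\tau_x\qquad\text{with}\qquad E\int_0^t\|\zeta_s-\zeta_s'\|_{Q_0}^2\,ds\le\epsilon^2,$$
where each $\xi_j$ is a $C_b^\infty$ function of finitely many variables $\beta_k(r)$ with $r\le t_j$. To construct it, first mollify $\zeta$ in space. Then approximate the real predictable process obtained at $x=0$, in $L^2(\Omega\times[0,t])$, by a simple process with such coefficients.

Set
$$\Theta'=\sigma_R^{-1}\big(A_1-EA_1+\delta(1_{B_R}\zeta')\big)\in\mathbb D .$$
By (6.1), (2.1) and stationarity, $\limsup_R\|\Theta-\Theta'\|_2\le C\epsilon$, with $C$ independent of $\epsilon$. By (M3),
$$D_v\delta(1_{B_R}\zeta')=\int_0^t\!\!\int_{B_R}\zeta_s'\,Jv_s\,dx\,ds+\delta(1_{B_R}D_v\zeta').$$
We have $|D_v\zeta_s'(x)|\le C_\epsilon\int_0^t\|Jv_r\|_{B(x,C_\epsilon)}dr$ and $[Jv_r]_2\le C$. So the last term is $O(R^{d/2})$ in $L^2$. Together with Step 1, this gives a constant $c'$, depending on $\zeta'$, such that
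$$\sigma_R^{-1}D_v\Theta'\to c'\quad\text{in }L^1. \tag{6.3}$$
In particular, $E[\Theta'X]\to c'$ by (M1).

**Step 3: a first use of Stein's equation.** Let $k$ be Borel with $|k|\le1$, and let $f=f_k$. Applying (M1) to $\Theta'f(X)$ gives
$$E[\Theta'Xf(X)]=E[\Theta'f'(X)(1+S)]+\sigma_R^{-1}E[f(X)D_v\Theta'].$$
Since $E\Theta'=0$, Stein's equation yields
$$E[\Theta'k(X)]=-E[\Theta'f'(X)S]-\sigma_R^{-1}E[f(X)D_v\Theta']=-c'Ef(N)+o(1).$$
The error is uniform in $k$, by (4.3), (6.3) and Theorem 1. Gaussian integration by parts gives $Ef_k(N)=-E[Nk(N)]$. Hence, uniformly in $k$,
$$E[\Theta'k(X)]=E[\Theta'X]\,E[Nk(N)]+o(1).$$
Replacing $\Theta'$ by $\Theta$ costs at most $C\epsilon$ in the limit, and $\epsilon$ is arbitrary. Divide by $\sigma_R$ and recall that $2E[XS]=EX^3$. We obtain
$$\sup_{|k|\le1}\Big|E[S\,k(X)]-\tfrac12EX^3\;E[Nk(N)]\Big|=o(R^{-d/2}). \tag{6.4}$$

**Step 4: a second use of Stein's equation.** Let $A$ be a Borel set and $f=f_{1_A}$. Use (4.4), and then (6.4) with $k=f'/4$. Uniformly in $A$,
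$$P(X\in A)-P(N\in A)=-E[Sf'(X)]=-\tfrac12EX^3\,E[Nf'(N)]+o(R^{-d/2}).$$
With $H_3(x)=x^3-3x$, two Gaussian integrations by parts give
$$E[H_3(N)1_A(N)]=E[H_3(N)(f'(N)-Nf(N))]=-3E[(N^2-1)f(N)]=-3E[Nf'(N)].$$
So the leading term is $\frac16EX^3\,E[H_3(N)1_A(N)]$. Since $|B_R|^{1/2}EX^3\to\kappa_3\kappa_2^{-3/2}$, this is the stated expansion. The limit of the total variation distance follows from
$$\sup_A\big|E[H_3(N)1_A(N)]\big|=\tfrac12E|H_3(N)|=\frac{1+4e^{-3/2}}{\sqrt{2\pi}}.\qquad∎$$
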